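\documentclass[aps,twocolumn,10pt,pra]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Direct generation of three-photon polarization entanglement at the loss limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cascaded downconversion creates entangled photon triplets without outcome post-selection, but only as often as a single photon splits in a nonlinear crystal.
Stronger pumping spoils the state, and the gain from recycling photons is limited by loss.
Here we show theoretically that the yield can be raised much further by placing the crystal between two sets of two-mode squeezers, the second undoing the first.
For a crystal with conversion probability $\eta$ and loss $\ell$, and lossless auxiliary optics, the probability per pulse of a Greenberger-Horne-Zeilinger state at fidelity $F$ approaches $2(F^{2/3}-F)\,\eta(1-\ell)^2/\ell^3$.
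This is $\ell^{-3}$ times the yield of an ordinary cascade.
We prove that, to leading order in $\eta$ and for $F\ge0.62$, it is the maximum over all direct sources built from the crystal, vacuum inputs and Gaussian optics, with any number of passes.
Other input states can change only the prefactor, while loops and resonators gain at most $\ell^{-2}$.
A simpler version tolerates loss in every arm and, in one pass, heralds Bell states with a probability proportional to $\eta/\ell^2$.
\end{abstract}

\maketitle

Entangled states of three or more photons are a basic resource for quantum communication and optical computing.
Downconversion sources usually obtain them by interfering independent pairs and keeping only certain detection patterns, so the state is known to be present only after it has been destroyed.
Cascaded downconversion avoids this step by using one photon of a pair to pump a second crystal~\cite{Hubel2010}.
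Hamel \emph{et al.}~\cite{Hamel2014} used it to produce Greenberger-Horne-Zeilinger (GHZ) states~\cite{GHZ} with a fidelity of 86.2\%, at 11.1 detected triplets per minute, and to herald Bell states.

The main obstacle since then has been the rate.
The fidelity has been raised above 96\%~\cite{Chaisson2022}, but the conversion probability of the second crystal is still only $4.4\times10^{-5}$ in a recent thin-film device~\cite{Harper2025}.
Pumping the first crystal harder adds unconverted pairs, which contaminate the triplets~\cite{Krapick2015}.
Returning unconverted photons to the crystal through a loop with loss $\ell$ gains up to $1/\ell$~\cite{Leger2023}, and resonant cascades have been proposed~\cite{Fontaine2025}.
In all of these sources the last two photons are emitted into empty modes.

A different tool is squeezing.
A weak interaction placed between a squeezer and its inverse, as in an SU(1,1) interferometer~\cite{Yurke1986}, is amplified~\cite{Bartkowiak2014,Arenz2020,Tiwari2026}.
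The closest result of this kind is that of Yanagimoto \emph{et al.}~\cite{Yanagimoto2023}, who showed that a $\chi^{(2)}$ coupling grows as the cube of the field gain.
Loss between the squeezers is amplified as well, and the resulting noise could easily bury a rare triplet.
From quantum sensing we borrow a remedy: a second two-mode squeezer matched to the loss returns one beam exactly to vacuum~\cite{Shi2023,Gong2022}.

In this work we combine these ideas into a direct source of GHZ states and find its yield in closed form.
We then show that it is optimal, and that it lies beyond the reach of every source that emits into empty modes.
To our knowledge, neither the source nor these limits have been given before.
All of our results are analytical, and the derivations are in the Methods.

\section*{State production and characterization}

The target state is
\begin{equation}
|\mathrm{GHZ}\rangle=\tfrac{1}{\sqrt2}\left(|HHH\rangle+|VVV\rangle\right)
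\end{equation}
in three output beams, labelled 1, 2 and 3.
One pass through the weak crystal is described by the unitary $e^{\epsilon K}$, with
\begin{equation}
K=\sum_{\sigma=H,V}\left(a_\sigma b_\sigma^\dagger c_\sigma^\dagger-a_\sigma^\dagger b_\sigma c_\sigma\right).
\end{equation}
Here $a$ is the pump mode, $b$ and $c$ are the daughter modes, and $\eta=\epsilon^2\ll1$ is the conversion probability of one photon.
After the crystal, each of the six modes loses a fraction $\ell=1-T$ of its light.

Let $P$ be the probability per pulse that beams 2 and 3 both contain light.
Let the yield $Y=\langle\mathrm{GHZ}|\rho|\mathrm{GHZ}\rangle$ be the weight of the target in the full output state $\rho$.
The fidelity is $F=Y/P$.
Nothing is selected in beam 1, so a missing or surplus photon there counts as an error.
Unless stated otherwise, probabilities are given to leading order in $\eta$.

Our source surrounds each crystal mode with an interferometer that we call an \emph{echo}.
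A first squeezer prepares a two-mode squeezed vacuum with $n$ photons per mode on average and amplitude ratio $\lambda=\sqrt{n/(1+n)}$.
One mode crosses the crystal, while its partner takes a bypass, which for now is lossless.
The two meet in a second squeezer of opposite phase, with ratio $\sqrt T\lambda$.
For both polarizations we use $n=n_1$, $n_2$ and $n_3$ on $a$, $b$ and $c$ respectively.
Beam 1 is the bypass output of the pump echo.
Beams 2 and 3 are the crystal-side outputs of the daughter echoes.
The other outputs are discarded.

The echoes on $b$ and $c$ leave beams 2 and 3 \emph{exactly} empty unless a conversion takes place, in spite of the loss.
They multiply the probability of emission into each beam by
\begin{equation}
\gamma_i=\frac{T(1+n_i)}{1+\ell n_i}=\frac{T}{\ell}(1-h_i),\qquad h_i=\frac{T}{1+\ell n_i},
\label{eq:gamma}
\end{equation}
where $i=2,3$.
The quantity $h_i$ is the probability of finding a photon in beam $i$, given one in the other daughter beam.
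The echo on $a$ removes the unconverted pairs, except for those whose pump photon was lost.
It leaves $\nu=\ell n_1$ background photons per polarization in beam 1, instead of $n_1$.
We find
\begin{equation}
P=2\eta\,n_1\gamma_2\gamma_3,\qquad F=(1+\nu)^{-3},
\label{eq:PF}
\end{equation}
and therefore
\begin{equation}
Y=2\left(F^{2/3}-F\right)\frac{\eta T^2}{\ell^3}(1-h_2)(1-h_3).
\label{eq:yield}
\end{equation}

The ordinary cascade of Ref.~\cite{Hamel2014} has $n_2=n_3=0$ and discards the unconverted pump.
In the same model its yield is
\begin{equation}
Y_0=2\left(F^{2/3}-F\right)\eta T^2.
\label{eq:ordinary}
\end{equation}
At equal fidelity the echoes thus gain a factor $(1-h_2)(1-h_3)/\ell^3$.
This tends to $\ell^{-3}$ for strong squeezing, and it is $\ell^{-3}/4$ when $h_2=h_3=1/2$.
The number of unpaired photons in beam 1 per triplet, which sets the load on its detector, falls by the same factor.

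Since the crystal is brightly illuminated, the higher orders must be controlled.
Define $s=\eta(1+n_1)(1+n_2)(1+n_3)$, and let $X$ stand for $Y$ or $P$.
The exact probability then satisfies
\begin{align}
\sqrt{X_{\rm exact}}&\ge\sqrt X-18s^{3/2},\nonumber\\
X_{\rm exact}&\le\left(\sqrt X+18s^{3/2}\right)^2+30s^2.
\label{eq:error}
\end{align}
Table~\ref{tab} gives two examples, in which the yield rises by factors of 250 and about 5500.
At fixed $F$ and $h_i$, both $Y$ and $s$ scale as $\eta/\ell^3$.
A crystal of any strength can therefore reach a yield independent of $\eta$, provided that its loss is of order $\eta^{1/3}$.

\begin{table}[htp]
\centering
\begin{tabular}{lcc}
\hline
Crystal loss $\ell$ & 0.10 & 0.02\\
$n_1$ & 0.3 & 1.5\\
$n_2=n_3$ & 8 (15.3 dB) & 12 (17.0 dB)\\
$h_2=h_3$ & 0.50 & 0.79\\
\hline
$Y/\eta$, ordinary cascade & 0.044 & 0.053\\
$Y/\eta$, spontaneous bound & 4.4 & 132\\
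$Y/\eta$, echo source & 11.1 & 290\\
\hline
$Y_{\rm exact}$ at $\eta=10^{-6}$ & $\ge1.09\times10^{-5}$ & $\ge2.84\times10^{-4}$\\
$F_{\rm exact}$ at $\eta=10^{-6}$ & $\ge0.87$ & $\ge0.86$\\
\hline
\end{tabular}
\caption{Calculated yields at the leading-order fidelity $F=0.915$. The spontaneous bound is equation~(\ref{eq:sharp}) with $\Gamma=T^2/\ell^2$. The last two rows follow from equation~(\ref{eq:error}).}
\label{tab}
\end{table}

\section*{Limits on the triplet yield}

We now ask whether another arrangement of the same crystal could do better.
Consider any network of finitely many modes that makes $M$ passes through the crystal, with the loss $\ell$ after each pass.
The lost light is never recovered.
Before, between and after the passes the network may apply any Gaussian unitaries, including beam splitters, clock-driven switches, squeezers, frequency converters and displacements.
Its input may be any state with finite moments.
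Beam 1 is one spatiotemporal mode with two polarizations.
Beams 2 and 3 may carry time or frequency labels, which are traced out in $Y$.

We call such a source \emph{direct} if beams 2 and 3 are empty when $\epsilon=0$.
This is the property that lets a single click announce a conversion.
We call it \emph{vacuum-fed} if all inputs are in vacuum and there are no displacements, although squeezers may be pumped as strongly as desired.
We call it \emph{spontaneous} if, at $\epsilon=0$, the daughter modes are empty on every pass.
Ordinary cascades, clock-driven loops and resonant cascades are all spontaneous.

Every direct source with $F>1/2$ obeys
\begin{equation}
Y\le\eta\,\Gamma\,\frac{F}{2F-1},
\label{eq:universal}
\end{equation}
and every vacuum-fed direct source with $F\ge0.62$ obeys
\begin{equation}
Y\le2\left(F^{2/3}-F\right)\eta\,\Gamma.
\label{eq:sharp}
\end{equation}
In both inequalities,
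\begin{equation}
\Gamma=\begin{cases}
T^2/\ell^3 & \text{in general},\\
(T^2/\ell)\min\{M,1/\ell\} & \text{if spontaneous}.
\end{cases}
\label{eq:Gamma}
\end{equation}

The echo source is direct and vacuum-fed, and its yield~(\ref{eq:yield}) tends to the bound~(\ref{eq:sharp}) as $n_2,n_3\to\infty$.
The bound is therefore the exact optimum, and one pass is enough to approach it.
Equation~(\ref{eq:universal}) shows that coherent seeds or non-Gaussian inputs, such as a deterministic source of entangled pairs, cannot improve the scaling $\eta/\ell^3$.
A spontaneous source has $\Gamma\le T^2/\ell^2$, however many passes it makes.
The echo source exceeds this limit whenever $(1-h_2)(1-h_3)>\ell$, as it does in both columns of Table~\ref{tab}.

Each mode contributes one power of $1/\ell$.
An output that stays empty can couple to a daughter mode only by also coupling to the loss port behind it, and its commutation relation then caps the gain at $T/\ell$.
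For the pump, converting a photon disturbs the rest of the light in the same way as losing it.
The conversions are thus a fixed multiple of the losses, and frequent losses destroy the entanglement with beam 1.
Related arguments bound the precision of lossy interferometers~\cite{Demkowicz2012}.

\section*{Heralded Bell states}

A photon detected in beam 3 in the diagonal basis heralds one of the Bell states $(|HH\rangle\pm|VV\rangle)/\sqrt2$ in beams 1 and 2~\cite{Hamel2014}.
Schemes based on three independent pairs need four detections for this task~\cite{Barz2010,Wagenknecht2010}.
For the echo source, the heralding probability and the Bell-state fidelity are
\begin{equation}
P_3=2\eta\,n_1(1+n_2)\gamma_3,\qquad F_B=h_2F.
\label{eq:herald}
\end{equation}
The fidelity $F_B$ counts missing photons as errors.
It does not depend on $n_3$, so the echo on the herald raises the rate at no cost in fidelity.

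That echo is, however, the most demanding part of the source.
Loss in its bypass sends noise into beam 3 and produces false heralds.
This problem disappears if we remove it and set $n_3=0$.
Beam 3 is then empty without a conversion, whatever the losses.
Suppose that both arms of the other two echoes lose the same fraction $\ell$, and that each second squeezer is the exact inverse of the first.
Writing $\nu_i=\ell n_i$, we obtain
\begin{equation}
P_3=\frac{2\eta T}{\ell^2}\,\nu_1(\nu_2+\ell),\quad
F_B\ge\frac{T^2}{(1+\nu_1)^4(1+\nu_2)^4}.
\label{eq:robust}
\end{equation}
At fixed $\nu_1$ and $\nu_2$, the yield of this version grows as $\ell^{-2}$ in a single pass.
By equation~(\ref{eq:Gamma}), the yield per pass of a spontaneous source grows at most as $\ell^{-1}$.

For example, $\ell=0.01$, $n_1=3$ and $n_2=2$ give $P_3=17.8\eta$ with $F_B\ge0.80$, using 11.4~dB of squeezing.
An ordinary cascade has $P_3=2\eta Tn_1$ and $F_B=T/(1+n_1)^3$, so it reaches less than $0.15\eta$ at that fidelity.

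\section*{Discussion}

We have found the largest yield of three-photon entanglement that vacuum-fed Gaussian optics can draw directly from a weak, lossy crystal, together with a source that approaches it.
The relevant figure of merit of the crystal is $\eta/\ell^3$ rather than $\eta$.
Halving a small loss is then worth as much as an eightfold increase in conversion probability.

The method extends to the longer cascades envisaged in Ref.~\cite{Hamel2014}.
Let beam 3 pump a further crystal with echoes on its daughter modes, and continue until there are $N-2$ crystals.
When all $N-1$ daughter beams contain light, the state has fidelity $F=(1+\nu)^{-3}$ with the $N$-photon GHZ state, and its yield is
\begin{equation}
Y_N=\frac{2(F^{2/3}-F)}{\ell}\left[\frac{\eta T^2}{\ell^2}(1-h_2)(1-h_3)\right]^{N-2}.
\label{eq:N}
\end{equation}
For $\ell=0.1$ and $h_2=h_3=1/2$, this is $10\times25^{N-2}$ times the yield of an ordinary chain.
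We do not claim that it is optimal for $N>3$.

These are predictions of a model that neglects mode mismatch, phase noise and detector imperfections.
The full gain $\ell^{-3}$ requires the loss in the daughter bypasses to be small compared with $\sqrt{\eta n_1}$, which is very demanding for present crystals.
The version in equation~(\ref{eq:robust}) has no such requirement and is the natural one to try first.
Our upper bounds hold at leading order in $\eta$.
They do not cover feed-forward from photon counting, or sources based on single emitters~\cite{Thomas2022}.
The best prefactor for displaced or non-Gaussian inputs, which lies between those of equations~(\ref{eq:sharp}) and (\ref{eq:universal}), remains open.

\section*{Methods}

Throughout, mode operators are in the Heisenberg picture of the network at $\epsilon=0$, and $\Omega$ is the input state, purified if necessary.
To first order the state is $\Omega+\epsilon K\Omega$, where $K$ is summed over the passes.
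The loss on a crystal mode $x$ is a beam splitter with vacuum input $e$, transmitted output $g$ and lost output $f$:
\begin{equation}
g=\sqrt T\,x+\sqrt\ell\,e,\qquad f=\sqrt\ell\,x-\sqrt T\,e.
\label{eq:loss}
\end{equation}
The annihilation operators of beam 1 are $q_H$ and $q_V$.
The bra $\langle1_\sigma|$ acts on beam 1 only, and describes one photon of polarization $\sigma$ and none of the other.

\subsection*{Production of photon triplets}

In one echo, the crystal mode $x$ and its partner $y$ satisfy $x\Omega=\lambda y^\dagger\Omega$ and $y\Omega=\lambda x^\dagger\Omega$.
With $\mu=\sqrt T\lambda$, the outputs of the second squeezer are
\begin{equation*}
o=\frac{g-\mu y^\dagger}{\sqrt{1-\mu^2}},\qquad q=\frac{y-\mu g^\dagger}{\sqrt{1-\mu^2}},
\end{equation*}
where $1-\mu^2=(1+\ell n)/(1+n)$.
Direct substitution gives
\begin{equation*}
o\,\Omega=0,\qquad[o,x]=0,\qquad[o,x^\dagger]^2=\frac{T}{1-\mu^2}=\gamma.
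\end{equation*}
The output $o$ is therefore empty.
For the pump echo we use instead
\begin{equation}
q\,\Omega=\sqrt{\frac{\nu}{1+\nu}}\,f^\dagger\Omega,\qquad
a\,\Omega=\sqrt{\frac{n_1}{1+\nu}}\,q^\dagger\Omega.
\label{eq:pump}
\end{equation}
The first relation follows from $y\Omega=\lambda x^\dagger\Omega$ and equation~(\ref{eq:loss}).
The second follows from $q^\dagger\Omega=\sqrt{1-\mu^2}\,y^\dagger\Omega$.
Since $\|f^\dagger\Omega\|^2=1+\nu$, each polarization of beam 1 is thermal with mean $\nu$.

Commuting the empty outputs through $K$ gives
\begin{align}
o_{3\sigma}K\Omega&=\sqrt{\gamma_3}\;a_\sigma b_\sigma^\dagger\Omega,\nonumber\\
o_{2\tau}o_{3\sigma}K\Omega&=\delta_{\sigma\tau}\sqrt{\gamma_2\gamma_3}\;a_\sigma\Omega.
\label{eq:first}
\end{align}
At this order each daughter beam holds at most one photon.
The squared norms of these vectors, summed over polarizations and multiplied by $\eta$, are thus $P_3$ and $P$.
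Their ratio is $P/P_3=\gamma_2/(1+n_2)=h_2$.

By equation~(\ref{eq:pump}),
$\langle1_\tau|a_\sigma\Omega=\delta_{\sigma\tau}\sqrt{n_1/(1+\nu)}\,\langle0|\Omega$,
and the vacuum probability of beam 1 is $(1+\nu)^{-2}$.
The component with one photon in each beam is therefore exactly $|\mathrm{GHZ}\rangle$, with weight
\begin{equation*}
Y=\frac{\eta\gamma_2\gamma_3}{2}\Big\|\sum_\sigma\langle1_\sigma|a_\sigma\Omega\Big\|^2=\frac{2\eta n_1\gamma_2\gamma_3}{(1+\nu)^3}.
\end{equation*}
This proves equations~(\ref{eq:PF}) and (\ref{eq:herald}).
Substituting $n_1=(F^{-1/3}-1)/\ell$ gives equation~(\ref{eq:yield}).
In the ordinary cascade, $\gamma_2=\gamma_3=T$ and beam 1 is $y$ itself.
The same calculation then holds with $\nu=n_1$ and gives equation~(\ref{eq:ordinary}).

\subsection*{Corrections beyond leading order}

Put $H=iK$, so that $e^{\epsilon K}=\cos\epsilon H-i\sin\epsilon H$.
This operator is well defined because $H$ conserves $a^\dagger a+b^\dagger b$ and $a^\dagger a+c^\dagger c$ for each polarization, and so splits into finite blocks.
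Let $E$ be the projector whose expectation is $Y$ or $P$.
It annihilates $\Omega$ and commutes with the parity of the total photon number, including lost photons.
Since $H$ reverses that parity and $\Omega$ is even,
\begin{equation*}
X_{\rm exact}=\|E(\cos\epsilon H-1)\Omega\|^2+\|E\sin(\epsilon H)\Omega\|^2.
\end{equation*}
The spectral theorem gives
\begin{align*}
\|(\cos\epsilon H-1)\Omega\|&\le\epsilon^2\|H^2\Omega\|/2,\\
\|(\sin\epsilon H-\epsilon H)\Omega\|&\le\epsilon^3\|H^3\Omega\|/6.
\end{align*}

The six crystal modes are in independent thermal states.
Expand $H^{2j}$ into words in the operators $a_\sigma b_\sigma^\dagger c_\sigma^\dagger$ and their adjoints.
A word contributes only if it has equal numbers $j_\sigma$ of each operator and of its adjoint, with $j_H+j_V=j$.
There are $(2j)!/(j_H!\,j_V!)^2$ such words.

In one mode, a product of $k$ creation and $k$ annihilation operators has a diagonal element of at most $(m+1)\cdots(m+k)$ in the Fock state $|m\rangle$.
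The thermal average of this bound is $k!\,(1+n)^k$.
Hence
\begin{equation*}
\epsilon^{2j}\|H^j\Omega\|^2\le(2j)!\,s^j\sum_{j_H+j_V=j}j_H!\,j_V!\,.
\end{equation*}
The right side is $120s^2$ for $j=2$ and $11520s^3$ for $j=3$.
The two remainders are thus at most $\sqrt{30}\,s$ and $\sqrt{320}\,s^{3/2}<18s^{3/2}$, which proves equation~(\ref{eq:error}).

\subsection*{Reduction of a general source to a simple cascade}

Let $x_k$ run over the crystal modes of all passes, with loss ports $e_k$ and $f_k$.
Let $o_i$ run over the modes of beams 2 and 3.
Because the network is Gaussian,
\begin{equation*}
o_i=\sum_k\left(R_{ik}e_k+R'_{ik}e_k^\dagger\right)+\tilde o_i,
\end{equation*}
where $\tilde o_i$ is affine in the other input modes and their adjoints.
The ports $e_k$ are in vacuum, so the condition $o_i\Omega=0$ forces $R'=0$ and $\tilde o_i\Omega=0$.
For a unit row vector $v$, set $o=\sum_iv_io_i$ and define $\tilde o$ likewise.
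Then
\begin{equation*}
1=[o,o^\dagger]=\|vR\|^2+\|\tilde o^\dagger\Omega\|^2,
\end{equation*}
so the operator norm of $R$ is at most 1.

By equation~(\ref{eq:loss}), $x_k=(f_k+\sqrt Te_k)/\sqrt\ell$.
The lost modes and their adjoints commute with all the output beams.
Consequently
\begin{equation}
[o_i,x_k]=0,\qquad U_{ik}\equiv[o_i,x_k^\dagger]=\sqrt{T/\ell}\,R_{ik},
\label{eq:U}
\end{equation}
and $x_k\Omega=f_k\Omega/\sqrt\ell$.

Let $p$ label a pass and a polarization.
Each term of $K$ contains at most two creation operators, so equation~(\ref{eq:U}) shows that $K\Omega$ has at most two photons in beams 2 and 3 together.
Only the terms $a_pb_p^\dagger c_p^\dagger$ can supply two, and
\begin{equation*}
o_io_jK\Omega=\frac1{\sqrt\ell}\sum_p\left(UV_pU^{\mathsf T}\right)_{ij}f_p\,\Omega.
\end{equation*}
Here $f_p$ is the light lost from $a_p$.
The symmetric matrix $V_p$ has entries 1 at $(b_p,c_p)$ and $(c_p,b_p)$, and zeros elsewhere.

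For a unit vector $v$, the matrix $V=\sum_pv_pV_p$ has squared Frobenius norm $\|V\|_F^2=2$.
Since $UVU^{\mathsf T}$ is symmetric, summing over $i$ in beam 2 and $j$ in beam 3 gives
\begin{equation*}
\sum_{i,j}\left|(UVU^{\mathsf T})_{ij}\right|^2\le\tfrac12\|UVU^{\mathsf T}\|_F^2\le\|U\|^4\le\frac{T^2}{\ell^2}.
\end{equation*}

For a spontaneous source this can be improved.
Keep only the daughter columns of $U$, since no others enter.
For these modes $g_k\Omega=0$, and $x_k=\sqrt Tg_k+\sqrt\ell f_k$ gives
$U_{ik}=\sqrt T\langle o_i^\dagger\Omega|g_k^\dagger\Omega\rangle$.
The vectors $o_i^\dagger\Omega$ are orthonormal, and so are the vectors $g_k^\dagger\Omega$ of any one pass.
The block of $U$ belonging to one pass thus has squared norm at most $T$.
It follows that $\|U\|^2\le T\min\{M,1/\ell\}$ and $\|VU^{\mathsf T}\|_F^2\le2T$, and so
\begin{equation*}
\tfrac12\|UVU^{\mathsf T}\|_F^2\le T^2\min\{M,1/\ell\}.
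\end{equation*}

In both cases, with $\Gamma$ as in equation~(\ref{eq:Gamma}),
\begin{equation*}
o_io_jK\Omega=\sqrt\Gamma\sum_pW_{ij,p}f_p\,\Omega,\qquad\|W\|\le1.
\end{equation*}
Introduce extra vacuum modes $e'$ and define $r=Wf+\sqrt{1-WW^\dagger}\,e'$.
The $r_{ij}$ are canonical modes, distinct from beam 1, and $o_io_jK\Omega=\sqrt\Gamma\,r_{ij}\Omega$.
The source therefore acts as a lossless simple cascade with conversion probability $\eta\Gamma$, pumped by the modes $r$.

Write $r_{\sigma J}$ for the modes in which both daughters have polarization $\sigma$, where $J$ collects their other labels.
Then $Y=\eta\Gamma\mathcal Y$ and $P\ge\eta\Gamma\mathcal P$, with
\begin{equation*}
\mathcal Y=\frac12\sum_J\Big\|\sum_\sigma\langle1_\sigma|r_{\sigma J}\Omega\Big\|^2,\quad
\mathcal P=\sum_{\sigma,J}\|r_{\sigma J}\Omega\|^2.
\end{equation*}
The right sides of equations~(\ref{eq:universal}) and (\ref{eq:sharp}) decrease with $F$ in their stated ranges.
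It is thus enough to prove them with $F=\mathcal Y/\mathcal P$.

The reduction also covers broadband emission.
In that case $b^\dagger c^\dagger$ is replaced by a Schmidt sum $\sum_u\xi_ub_u^\dagger c_u^\dagger$ with $\sum_u|\xi_u|^2=1$.
The nonzero entries of $V_p$ become the $\xi_u$, and all the estimates are unchanged.
Equation~(\ref{eq:yield}) also persists if every daughter mode has the same echo.

\subsection*{Bound for arbitrary input states}

This step is the angular-momentum bound familiar from optimal cloning~\cite{Gisin1997}.
We have $\mathcal Y=\langle O\rangle$, where
\begin{equation*}
O=\frac12\sum_{\sigma,\tau,J}|1_\tau\rangle\langle1_\sigma|\,r_{\tau J}^\dagger r_{\sigma J}.
\end{equation*}
This operator vanishes unless beam 1 holds one photon, and it conserves the total photon number $\hat n$ of the modes $r_{\sigma J}$.
On the one-photon subspace of beam 1 it equals $\hat n/4-\mathbf L\cdot\mathbf S$.
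Here $\mathbf L$ is the total polarization spin of the $r$ modes.
The components of $\mathbf S$ are $-1/2$ times the transposed Pauli matrices, and they form a spin $1/2$.

For spin $L\le\hat n/2$, the largest eigenvalue of $-\mathbf L\cdot\mathbf S$ is at most $(L+1)/2$.
Hence $O\le(\hat n+1)/2$ and $\mathcal Y\le(\mathcal P+1)/2$.
Setting $\mathcal P=\mathcal Y/F$ proves equation~(\ref{eq:universal}).

\subsection*{Exact bound for vacuum-fed sources}

Now $\Omega$ is a Gaussian state with zero mean.
Project beam 1 onto the coherent state with amplitudes $\alpha=(\alpha_H,\alpha_V)$, and expand the vector that remains:
\begin{equation*}
\psi(\alpha)=e^{|\alpha|^2/2}\langle\alpha|\Omega=\sqrt{p_0}\Big(\psi_0+\sum_\sigma\bar\alpha_\sigma\psi_\sigma+\cdots\Big).
\end{equation*}
Here $p_0$ is the vacuum probability of beam 1, and $\|\psi_0\|=1$.
Such a projection leaves a Gaussian state whose covariance is independent of $\alpha$ and whose mean is real-linear in $\alpha$~\cite{Weedbrook2012}.
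Letting $\kappa$ and $\kappa'$ run over the pairs $(\sigma,J)$, we can therefore write
\begin{align}
\|\psi\|^2&=Z=p_0\exp\left(\bar\alpha N\alpha+\mathrm{Re}\,\bar\alpha A\bar\alpha\right),\nonumber\\
\langle\psi|r_{\kappa'}^\dagger r_\kappa|\psi\rangle&=Z\left(D_{\kappa\kappa'}+m_\kappa\bar m_{\kappa'}\right),\label{eq:cond}\\
m_\kappa&=\sum_\sigma\left(B_{\sigma\kappa}\bar\alpha_\sigma+C_{\sigma\kappa}\alpha_\sigma\right),\nonumber
\end{align}
where $m_\kappa$ is the conditional mean of $r_\kappa$.
The lowest orders in $\alpha$ identify the matrices as
\begin{align*}
N_{\sigma\tau}&=\langle\psi_\tau|\psi_\sigma\rangle,&
D_{\kappa\kappa'}&=\langle r_{\kappa'}\psi_0|r_\kappa\psi_0\rangle,\\
B_{\sigma\kappa}&=\langle r_\kappa^\dagger\psi_0|\psi_\sigma\rangle,&
C_{\sigma\kappa}&=\langle\psi_\sigma|r_\kappa\psi_0\rangle.
\end{align*}
Define
\begin{equation*}
t=\tfrac12\mathrm{Tr}N,\quad\varphi=\mathrm{Tr}D,\quad\beta=\tfrac12\sum_J\Big|\sum_\sigma B_{\sigma,\sigma J}\Big|^2.
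\end{equation*}
We derive three inequalities between these numbers.

First, the coefficient of $\bar\alpha_\sigma\alpha_\tau$ in the second line of equation~(\ref{eq:cond}) gives
\begin{equation*}
\frac{\mathcal Y}{p_0}=\beta+\frac12\sum_{J,\sigma,\tau}\left(N_{\sigma\tau}D_{\sigma J,\tau J}+C_{\tau,\sigma J}\bar C_{\sigma,\tau J}\right).
\end{equation*}
The matrices $N$ and $D$ are positive semidefinite, and $|C_{\tau\kappa}|^2\le N_{\tau\tau}D_{\kappa\kappa}$.
By the Cauchy--Schwarz inequality, each of the two sums is at most $2t\varphi$.

The Husimi function $Q=e^{-|\alpha|^2}Z/\pi^2$ is a probability density.
The substitution $\alpha\to i\alpha$ reverses the sign of the term containing $A$.
Averaging the two forms of $\int Q=1$ and using $\cosh\ge1$ shows that $N<1$ and $p_0\le\det(1-N)\le(1-t)^2$.
Thus
\begin{equation}
\mathcal Y\le(1-t)^2(\beta+2t\varphi).
\label{eq:one}
\end{equation}

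Second, let $\mathbb E$ denote an average over $Q$.
Equation~(\ref{eq:cond}) gives $\mathcal P=\varphi+\sum_\kappa\mathbb E|m_\kappa|^2$.
For $\zeta_\sigma=-\partial\ln Q/\partial\bar\alpha_\sigma$, integration by parts gives
\begin{equation*}
\mathbb E[m_\kappa\zeta_\sigma]=B_{\sigma\kappa},\qquad\mathbb E|\zeta_\sigma|^2=1-N_{\sigma\sigma}.
\end{equation*}
Applying the Cauchy--Schwarz inequality to $\mathbb E\sum_\sigma m_{\sigma J}\zeta_\sigma$ and summing over $J$, we obtain
\begin{equation}
\beta\le(1-t)(\mathcal P-\varphi).
\label{eq:two}
\end{equation}

Third, the vectors $r_\kappa^\dagger\psi_0$ have Gram matrix $1+D$, whose norm is at most $1+\varphi$.
Hence $\sum_\kappa|B_{\sigma\kappa}|^2\le(1+\varphi)N_{\sigma\sigma}$, and
\begin{equation}
\beta\le\sum_{J,\sigma}|B_{\sigma,\sigma J}|^2\le2t(1+\varphi).
\label{eq:three}
\end{equation}

To combine these, write $F=(1-t_0)^3$, so that $F\ge0.62$ implies $t_0<0.15$.
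Let $u(t)=2t(1-t)^2$.
Since $u(t_0)=2(F^{2/3}-F)$, the claim is that $\mathcal Y\le u(t_0)$.
Equations~(\ref{eq:one}) and (\ref{eq:two}) give
\begin{equation*}
F\mathcal P\le(1-t)^3(\mathcal P-\varphi)+u(t)\varphi.
\end{equation*}
Because $0\le\varphi\le\mathcal P$ and $u(t)\le8/27<F$, this requires $t\le t_0$.
We have $(1-t)^3-u(t)=(1-t)^2(1-3t)$ and $(1-t)^3-F\le3(1-t)^2(t_0-t)$.
The same inequality therefore gives
\begin{equation*}
\varphi\le\frac{3\mathcal P(t_0-t)}{1-3t_0}=\frac{3\mathcal Y(t_0-t)}{(1-3t_0)(1-t_0)^3}.
\end{equation*}

Equations~(\ref{eq:one}) and (\ref{eq:three}) give $\mathcal Y\le u(t)(1+2\varphi)$.
Suppose that $\mathcal Y>u(t_0)$, which forces $t>0$.
Dividing by $\mathcal Y$ and using $u(t)\le u(t_0)$, we find
\begin{equation*}
1<\frac{u(t)}{u(t_0)}+\frac{12t_0(t_0-t)}{(1-3t_0)(1-t_0)}.
\end{equation*}
The function $u$ is concave on $[0,t_0]$, so
\begin{equation*}
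\frac{u(t)}{u(t_0)}\le1-(t_0-t)\frac{1-3t_0}{t_0(1-t_0)}.
\end{equation*}
Together these imply $(1-3t_0)^2<12t_0^2$, which is false for $t_0<0.15$.
This proves equation~(\ref{eq:sharp}).

\subsection*{Additional losses}

To derive equation~(\ref{eq:robust}), write the modes of an echo in terms of its vacuum inputs $z$ and $z'$:
\begin{equation*}
x=\sqrt{1+n}\,z+\sqrt n\,z'^\dagger,\qquad y=\sqrt{1+n}\,z'+\sqrt n\,z^\dagger.
\end{equation*}
Let $e$ and $\tilde e$ be the loss ports of the two arms.
After equal losses and the inverse squeezer,
\begin{align*}
o&=\sqrt T\,z+\sqrt\ell\left(\sqrt{1+n}\,e-\sqrt n\,\tilde e^\dagger\right),\\
q&=\sqrt T\,z'+\sqrt\ell\left(\sqrt{1+n}\,\tilde e-\sqrt n\,e^\dagger\right).
\end{align*}
Each kept output is thus the image of one input under a thermal channel with transmission $T$ and $\ell n$ added photons.

With $n_3=0$,
\begin{equation*}
o_{3\sigma}K\Omega=\sqrt{Tn_1(1+n_2)}\;z'^\dagger_{1\sigma}z^\dagger_{2\sigma}\Omega.
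\end{equation*}
This gives $P_3$, and shows that a click prepares a perfect Bell state at the inputs of the two channels.
Channel $i$ is equivalent to a pure loss of transmission $T/(1+\nu_i)$, followed by a quantum-limited amplifier of gain $1+\nu_i$~\cite{GarciaPatron2012}.
Consider the Kraus term in which no photon is lost or added in either polarization.
It preserves the polarization qubit and has weight $[T/(1+\nu_i)](1+\nu_i)^{-3}$.
The product of these weights for the two beams is the bound on $F_B$.

In the source with three echoes, a transmission $T_{\rm in}$ \emph{before} the crystal is handled by setting $\mu=\sqrt{T_{\rm in}T}\lambda$.
The daughter beams remain empty.
With $\ell_{\rm tot}=1-T_{\rm in}T$, the first calculation of the Methods then gives $\nu=\ell_{\rm tot}n_1$, $\gamma_i=T(1+n_i)/(1+\ell_{\rm tot}n_i)$ and $P=2\eta T_{\rm in}n_1\gamma_2\gamma_3$.
In the limiting yield, $T^2/\ell^3$ is replaced by $T_{\rm in}T^2/\ell_{\rm tot}^3$.

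A loss $\ell'$ in a daughter \emph{bypass} is more serious.
With $\mu=\lambda\sqrt{T/(1-\ell')}<1$, the output contains $\ell'\mu^2/(1-\mu^2)\le\ell'\gamma/T$ thermal photons per polarization, where $\gamma=T/(1-\mu^2)$.
Accidental pairs then occur with probability at most $4\ell'^2\gamma_2\gamma_3/T^2$.
This is small compared with $2\eta n_1\gamma_2\gamma_3$ when $\ell'^2\ll\eta T^2n_1$.

\subsection*{Longer cascades}

Give each of the $N-2$ crystals its own coupling $\epsilon_m$.
Every crystal has an output beam that is empty when $\epsilon_m=0$, whatever the other crystals do.
The amplitude for light in all $N-1$ daughter beams is therefore, at lowest order, linear in every $\epsilon_m$.

Apply equation~(\ref{eq:first}) to the last crystal.
It replaces the annihilation operators of its two outputs by $\delta_{\sigma\tau}\epsilon\sqrt{\gamma_2\gamma_3}$ times that of its pump, which is an output of the preceding crystal.
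Repeating this along the chain leaves the vector
\begin{equation*}
(\eta\gamma_2\gamma_3)^{(N-2)/2}\sum_\sigma|\sigma\cdots\sigma\rangle\,a_\sigma\Omega,
\end{equation*}
where $a_\sigma$ is the pump mode of the first weak crystal.
Equation~(\ref{eq:pump}) then gives $F=(1+\nu)^{-3}$ and equation~(\ref{eq:N}), as in the three-photon case.

\end{document}
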